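\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}
\begin{document}

\title{{\Large\bf The Conformal Killing Vectors of a metric with a parallel direction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A vector field $X$ is a Conformal Killing Vector (CKV) of a metric $g$ when\footnote{The manifold $M$ is connected and has dimension $n\ge 3$. All objects are smooth, and no signature is assumed unless one is stated. We put $R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]}$. The self-adjoint curvature operator on bivectors is defined by $\langle\RR(a\wedge b),c\wedge d\rangle=g(R(a,b)d,c)$, so constant curvature $\kappa$ means $\RR=\kappa\,{\rm Id}$. The Weyl operator $\WW$ is defined in the same way. By the conformal curvature we mean the Weyl tensor if $n\ge4$ and the Cotton tensor if $n=3$.}
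\begin{equation}
\LL_Xg=2\psi g
\end{equation}
for some function $\psi$, its conformal factor. It is a Killing Vector (KV) if $\psi=0$, a Homothetic Killing Vector (HKV) if $\psi$ is a non-zero constant, and a proper CKV otherwise. The CKVs form a finite dimensional Lie algebra $\cc$. They give first integrals of the null geodesics and adapted coordinates, so it is useful to know their form for whole classes of metrics.

Apostolopoulos and Tsamparlis \cite{AT}, extending \cite{TNA}, considered the $1+(n-1)$ decomposable metrics, that is, those with a covariantly constant {\it non-null} vector. They expressed the CKVs through the KVs, the HKVs and certain gradient CKVs of the $(n-1)$-metric. In four dimensions this class is classified in \cite{CH,CKT}.

When the vector is {\it null} the metric need not decompose, and the results known to us concern special families. The CKVs of four dimensional pp-waves were found by Maartens and Maharaj \cite{MM} and by Keane and Tupper \cite{KT}. For type N they preserve the null direction (see also \cite{ZCEH}), and there are at most three non-special ones \cite{KT}. In higher dimensions one knows the CKVs of plane waves \cite{HS} and the KVs of spacetimes with a covariantly constant null vector \cite{MCP}.

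In this paper we prove a structure theorem for the CKVs of every metric with a parallel direction, in any dimension $n\ge3$ and any signature. The direction may be null, and it need not contain a covariantly constant vector. For spacetimes with non-zero conformal curvature we then list the metrics whose parallel null direction is moved by a CKV. They exist precisely when $n\ge5$. We also show that, in the presence of a covariantly constant null vector, the sharp local bound on the number of proper CKVs of such a spacetime is $\max(3,2n-6)$.

The method is to transport the direction by the conformal flows and to study the span of its images. The closest precedent is the work of Zeghib \cite{Z}, who obtained a warped product with a constant curvature factor from many totally geodesic null hypersurfaces of one Lorentzian metric. Here each image is parallel for a different metric of the conformal class, and the span may be degenerate.

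\section{The CKVs of a metric with a parallel direction}

A {\it parallel direction} is a line field $\ell$ preserved by the Levi-Civita connection. Locally it is spanned by a vector field $k$ such that $\nabla_bk$ is proportional to $k$ for every $b$. If $\ell$ is non-null, a unit $k$ is covariantly constant and the metric is $1+(n-1)$ decomposable. If $\ell$ is null there are coordinates \cite{W} in which $k=\partial_v$ and
\begin{equation}
g=2\,du\,dv+H(u,v,x)\,du^2+2A_\alpha(u,x)\,du\,dx^\alpha+\gamma_{\alpha\beta}(u,x)\,dx^\alpha dx^\beta .\label{walker}
\end{equation}
The pp-waves are of this form. So is, locally, every indecomposable Lorentzian metric whose holonomy algebra is smaller than the Lorentz algebra, because the latter has no proper irreducible subalgebra \cite{DO}.

Let $E$ be spanned at each point by $k$ and by all the brackets
\[
[X_1,[X_2,\dots,[X_j,k]\dots]],\qquad X_i\in\cc ,
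\]
and put $K=E\cap E^\perp$. Thus $E=\ell$ exactly when all CKVs preserve $\ell$. Our main result is the following.

\medskip
\noindent{\bf Theorem 2.1.} {\it Let $g$ have a parallel direction $\ell$. Each point of a dense open subset of $M$ has a neighbourhood on which $E$ and $K$ have constant rank and one of the following holds.

\noindent (a) $E$ is totally null. Then $E$ is parallel, and the conformal factor of every CKV satisfies $\nabla\psi\in E$.

\noindent (b) $E=TM$. Then $g$ is conformally flat.

\noindent (c) $E$ is neither totally null nor equal to $TM$. Then $g$ is conformal to a product
\begin{equation}
\hat g=e^{2f}g=g_Q+g_N,\qquad E=TQ\oplus K,\label{prod}
\end{equation}
where $Q$ has constant curvature $\kappa$ and dimension $q$, $1\le q<n$. If $\ell$ is null, $q\ge3$ and $g_Q$ is indefinite. Let $X$ be a CKV and let $\hat\psi=\psi+X(f)$ be its conformal factor for $\hat g$.

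(c1) If $K=0$, then $\hat\psi$ is constant and
\begin{equation}
X=Y+L,\label{c1}
\end{equation}
where $Y$ and $L$ are KVs or HKVs of $Q$ and $N$, both with the factor $\hat\psi$.

(c2) If $K\ne0$, then $Q$ is flat and $K$ is spanned by covariantly constant vectors of $N$. In Cartesian coordinates $x^i$ of $Q$,
\begin{equation}
X=(\hat\psi x^i+\omega^i{}_jx^j+\lambda^i)\partial_i-\tfrac12x_ix^i\,\hat\nabla\hat\psi-x_i\hat\nabla\lambda^i+L.\label{c2}
\end{equation}
Here $\omega_{ij}=-\omega_{ji}$ are constants, $\hat\psi$ and $\lambda^i$ are functions on $N$ with covariantly constant gradients in $K$, and $L$ is a CKV of $N$ with the factor $\hat\psi$.

Conversely, all the fields (\ref{c1}) and (\ref{c2}) are local CKVs of $g$.}

\medskip
\noindent{\bf Proof}

\noindent Under a conformal change $g'=e^{2h}g$ we have
\begin{align}
\nabla'_bc&=\nabla_bc+dh(b)\,c+dh(c)\,b-g(b,c)\nabla h,\label{conn}\\
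e^{2h}\RR'(a\wedge b)&=\RR(a\wedge b)-S_ha\wedge b-a\wedge S_hb,\label{curv}
\end{align}
where $S_h=\nabla dh-dh\otimes dh+\frac12g(\nabla h,\nabla h)g$ is regarded as an endomorphism.

Since $\ell$ is parallel, $R(a,b)k=\rho(a,b)k$ for a 2-form $\rho$, which vanishes if $\ell$ is non-null. The first Bianchi identity gives $\rho\wedge k^\flat=0$, where $k^\flat=g(k,\cdot)$. Hence there is a vector $\eta$, which we take to be zero if $\ell$ is non-null, such that
\begin{equation}
\RR(k\wedge b)=g(k,b)\,k\wedge\eta .\label{Rk}
\end{equation}
Also ${\rm Ric}(b,k)=\rho(k,b)$, so $k$ is an eigenvector of the Ricci tensor.

On a dense open set the ranks of $E$ and $K$ are locally constant and, locally, $\ell\subset K$ holds either everywhere or nowhere. We work near a point of this set. Brackets with CKVs preserve $E$, so their flows preserve $E$, $E^\perp$ and $K$. In particular, if $\ell\subset K$ then $E=K$ is totally null.

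Let $B$ be a small open ball about $0$ in $\cc$ and let $\phi_t$ be the time one flow of $t\in B$. Put
\[
g_t=\phi_t^*g=e^{2f_t}g,\qquad k_t=\phi_t^*k .
\]
Then $f_0=0$, and the derivative of $f_t$ at $t=0$ in the direction $X$ is the conformal factor of $X$. The successive derivatives of $k_t$ in this direction are $(\LL_X)^jk$. By the Poincar\'e--Birkhoff--Witt theorem the powers $X^j$ span the enveloping algebra of $\cc$. Therefore {\it the vectors $k_t$ span $E$ at each point, however small $B$ is.} The direction of $k_t$ is parallel for $g_t$, so by (\ref{conn})
\begin{equation}
\nabla_bk_t\equiv-k_t(f_t)\,b+g(b,k_t)\nabla f_t\pmod{k_t}.\label{kt}
\end{equation}

\step{Step 1. The gradients of the conformal factors, and case (a).}
Fix a point and a non-zero vector $z\in E^\perp$. The expression $g(\nabla_be,z)$ is tensorial in the section $e$ of $E$. It defines a linear map $J_z:E\to TM$ by $g(J_ze,b)=g(\nabla_be,z)$, and (\ref{kt}) gives
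\begin{equation}
J_zk_t=z(f_t)\,k_t-k_t(f_t)\,z .\label{J}
\end{equation}
If $z\in E$, it extends to a section of $K$. This section is null, so $J_zz=0$. Thus, whether or not $z\in E$, the map $J_z$ induces an endomorphism of $(E+\mathbb Rz)/\mathbb Rz$. By (\ref{J}), $z(f_t)$ is an eigenvalue of it whenever $k_t\notin\mathbb Rz$. There are finitely many eigenvalues, $z(f_t)$ is continuous in $t$, and $z(f_0)=0$. Consequently
\begin{equation}
z(f_t)=0\ \text{ on }B,\quad\text{provided that }k_t\notin\mathbb Rz\text{ for all }t\in B.\label{zf}
\end{equation}

Suppose that $E$ is totally null. Then $\dim E^\perp\ge2$, so at the chosen point $E^\perp$ has a basis of vectors outside $\ell$. After shrinking $B$, (\ref{zf}) applies to each of them and gives $\nabla f_t\in E$. Hence $\nabla\psi\in E$, and also $k_t(f_t)=0$. By (\ref{J}) all the maps $J_z$ vanish, which means that $E$ is parallel. This proves (a).

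From now on $\ell\cap K=0$, and therefore $k_t\notin K$ for all $t$.

\step{Step 2. If $E\ne TM$, it is parallel for a conformally related metric.}
Now (\ref{zf}) holds for every $z\in E^\perp$, so $\nabla f_t\in E$. By (\ref{J}) there is a smooth linear form $\theta$ on $E$ with
\begin{equation}
\theta(k_t)=k_t(f_t),\qquad \nabla_be\equiv-\theta(e)\,b\pmod E\label{theta}
\end{equation}
for all sections $e$ of $E$. The relation $J_zz=0$ for $z\in K$ says that $\theta$ vanishes on $K$. We can thus extend $\theta$ to a 1-form which vanishes on $E^\perp$.

Replace $dh$ by $\theta$ in (\ref{conn}). The resulting connection is torsion free, preserves orthogonality, and preserves $E$ by (\ref{theta}). It follows that $E^\perp$ and $K^\perp=E+E^\perp$ are integrable.

We claim that $d\theta=0$ on $K^\perp$. This holds on $E^\perp$, so it is enough to prove $d\theta(k_t,y)=0$ for $y\in K^\perp$. Passing from $g$ to $g_t$ replaces $\theta$ in the second relation of (\ref{theta}) by $\theta-df_t$. This form has the same exterior derivative and vanishes on $k_t$ and on $E^\perp$. Only these properties are used below, so we may take $t=0$.

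Since $\theta(k)=0$ and $\ell$ is parallel, $d\theta(k,y)=(\nabla_k\theta)(y)$. By (\ref{theta}), $\nabla_k$ preserves $E$ and hence $E^\perp$, so this vanishes for $y\in E^\perp$. For a section $e$ of $E$ we have, modulo $E$,
\begin{gather*}
\nabla_k\nabla_be\equiv-k(\theta(e))\,b-\theta(e)\nabla_kb,\\
\nabla_b\nabla_ke\equiv-\theta(\nabla_ke)\,b,\qquad
\nabla_{[k,b]}e\equiv-\theta(e)\nabla_kb .
\end{gather*}
Therefore $R(k,b)e\equiv-(\nabla_k\theta)(e)\,b$. There is a vector $b\in k^\perp$ outside $E$, for otherwise $E^\perp=\ell$ and $\ell\subset K$. For such a vector $R(k,b)=0$ by (\ref{Rk}). Hence $(\nabla_k\theta)(e)=0$, and the claim follows.

The Poincar\'e lemma along the leaves of $K^\perp$ gives a function $f$ with $df=\theta$ on $K^\perp$. By (\ref{conn}) and (\ref{theta}), $E$ is parallel for $\hat g=e^{2f}g$. Moreover $g_t=e^{2h_t}\hat g$ with $h_t=f_t-f$, and
\begin{equation}
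k_t(h_t)=0,\qquad\hat\nabla_bk_t\equiv\hat g(b,k_t)\hat\nabla h_t\pmod{k_t}.\label{ht}
\end{equation}

\step{Step 3. An algebraic fact.}
{\it Let $\mathcal F$ be an endomorphism of the bivectors at a point which maps each space $k_t\wedge TM$ into itself. Then $\mathcal F$ is a multiple of the identity on $\Lambda^2E$.}

Indeed, if $k_t$ and $k_r$ are independent, the spaces $k_t\wedge TM$ and $k_r\wedge TM$ intersect in the line of $k_t\wedge k_r$. This bivector is thus an eigenvector of $\mathcal F$. Let $\Sigma$ be the path connected set of the directions of the $k_t$. The eigenvalue is a continuous function of the unordered pair of distinct points of $\Sigma$, and it takes finitely many values. Since the $k_t\wedge k_r$ span $\Lambda^2E$, it suffices to show that the space of such pairs is connected.

For this it is enough to join $\{a,b\}$ to $\{a,c\}$ when $a,b,c$ are distinct. Take a path from $b$ to $c$ which meets $b$ and $c$ only at its ends. If it avoids $a$, move $b$ along it. If it passes through $a$, first move $a$ to $c$ along its final part, and then move $b$ to $a$ along its initial part.

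\step{Step 4. Case (b).}
We have $\WW(k\wedge b)=\RR(k\wedge b)-Pk\wedge b-k\wedge Pb$, where $P$ is the Schouten tensor, and $Pk=\mu k$ for a function $\mu$. By (\ref{Rk}), $\WW$ preserves $k\wedge TM$. By conformal invariance it preserves every $k_t\wedge TM$, so
\begin{equation}
\WW\text{ is a multiple of the identity on }\Lambda^2E.\label{weyl}
\end{equation}
If $E=TM$, then $\WW=0$ because it is trace free. This proves (b) for $n\ge4$.

For $n=3$ write the Cotton tensor as
\[
C(a,b,c)=(\nabla_aP)(b,c)-(\nabla_bP)(a,c)=C^*(*(a\wedge b),c),
\]
where $C^*$ is symmetric, trace free and conformally invariant up to scale. Note that $(\nabla_aP)(b,k)=a(\mu)g(b,k)$, and that $\Sigma$ is infinite when $E=TM$.

If $k$ is null, $C(k,b,k)=0$ for $b\in k^\perp$, which says that $C^*(k,k)=0$. Then $C^*$ vanishes on the infinitely many null directions $k_t$. It is therefore proportional to $g$, and so it is zero. If $k$ is non-null, $\nabla_kP=0$ and $C(k,b,c)=0$ for $b,c\in k^\perp$. Then the quadratic form $C^*$ vanishes on the infinitely many planes $k_t^\perp$, and again it is zero. This completes (b).

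\step{Step 5. The product when $K=0$.}
We are left with case (c), where Step 2 applies. Put $q={\rm rank}\,(E/K)$. If $\ell$ is null, the non-degenerate space $E/K$ is spanned by a connected family of null directions. This is impossible in dimensions one and two, so $q\ge3$ and $E/K$ is indefinite.

Differentiating the first relation in (\ref{ht}) and using the second, we find that $k_t$ is an eigenvector of $\hat\nabla dh_t$, and hence of $S_{h_t}$. Equation (\ref{curv}), together with (\ref{Rk}) for $g_t$, now shows that $\hat\RR$ preserves $k_t\wedge TM$. By Step 3, whether or not $K=0$,
\begin{equation}
\hat\RR=\kappa\,{\rm Id}\quad\text{on }\Lambda^2E\label{kappa}
\end{equation}
for some function $\kappa$.

Let $K=0$. Then $E$ is parallel and non-degenerate, so $\hat g$ is locally a product (\ref{prod}) with $TQ=E$. If $q=1$, $Q$ is flat. If $q\ge3$, $\kappa$ is constant by Schur's lemma. If $q=2$, then $\ell$ is non-null and we take $k$ to be a unit vector. Each $k_t$ is then a KV of $g_t$ and, by (\ref{ht}), of $\hat g$. These KVs span $TQ$, so $\kappa$ is constant.

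\step{Step 6. The product when $K\ne0$.}
In this step and the next, all operations refer to $\hat g$, and we omit the hats on $g$, $\nabla$ and the curvature. For any parallel distribution $D$ one has $\RR(D\wedge D^\perp)=0$. With $D=K$ this gives $\RR(z\wedge k)=0$ for $z\in K$, so $\kappa=0$ in (\ref{kappa}). With $D=E$ we then get $\RR(E\wedge K^\perp)=0$.

Write $\RR(k_t\wedge b)=k_t\wedge w$. Since $\RR$ is self-adjoint, this bivector is orthogonal to $E\wedge K^\perp$, that is,
\[
g(k_t,e)g(w,y)=g(k_t,y)g(w,e),\qquad e\in E,\ y\in K^\perp .
\]
Choosing $e$ with $g(k_t,e)=1$ we see that $w\in K+\mathbb Rk_t$. Hence there is a unique linear map $s_t:TM\to K$ with $\RR(k_t\wedge b)=k_t\wedge s_tb$. Self-adjointness also gives
\[
g(k_t,k_r)\,[\,g(s_tb,c)-g(b,s_rc)\,]=0 .
\]
For each $t$ there is an $r$ with $g(k_t,k_r)\ne0$, and this remains true for nearby $t$. So $s_t$ is locally constant in $t$, and therefore equals a single symmetric map $s$. Thus for $e\in E$
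\begin{equation}
\RR(e\wedge b)=e\wedge sb,\qquad R(a,b)e=g(b,e)\,sa-g(a,e)\,sb,\qquad se=0.\label{s}
\end{equation}

We next show that
\begin{equation}
(\nabla_as)b=(\nabla_bs)a.\label{cod}
\end{equation}
If $E$ has rank two, then $E=\ell\oplus K$, $\ell$ is non-null and $\theta$ vanishes on $E$. We can take $f=0$, and then $s=0$ by (\ref{Rk}). Otherwise we apply the second Bianchi identity to (\ref{s}). It says that the vector valued 2-form $(\nabla_as)b-(\nabla_bs)a$ has zero exterior product with $e^\flat$ for each $e\in E$. A 2-form divisible by three independent 1-forms is zero, so (\ref{cod}) holds.

Consider on the bundle $\mathbb R\oplus K$ the connection
\[
\mathcal D_b(\chi,w)=\big(b(\chi)-g(b,w),\ \nabla_bw+\chi\,sb\big),
\]
which is modelled on the tractor connection \cite{BEG}. The first component of its curvature vanishes because $s$ is symmetric. The second is
\[
R(a,b)w-g(b,w)\,sa+g(a,w)\,sb+\chi\,[(\nabla_as)b-(\nabla_bs)a],
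\]
which vanishes by (\ref{s}) and (\ref{cod}). So there is a local parallel section with $\chi>0$. It satisfies $\nabla\chi\in K$ and $\nabla d\chi=-\chi s$. For $h=-\log\chi$ we get $\nabla h\in K$ and $S_h=s$.

Replace $f$ by $f+h$. By (\ref{conn}), $E$ and $K$ remain parallel. By (\ref{curv}) and (\ref{s}) the new metric satisfies
\begin{equation}
\RR(E\wedge TM)=0.\label{flat}
\end{equation}
Hence $E$ and $K$ are locally spanned by covariantly constant vectors. Choose $q$ of them spanning a complement of $K$ in $E$. This complement is non-degenerate and splits off a flat factor $Q$, with $K\subset TN$. This gives (\ref{prod}).

\step{Step 7. The CKVs in case (c).}
The distribution $E$ is parallel both for the product metric $g$ and for $\phi_t^*g=e^{2h}g$. Pairing (\ref{conn}) with $z\in E^\perp$ gives $dh(e)z=dh(z)e$ for all $e\in E$. The independent pairs $(e,z)$ are dense in $E\times E^\perp$, so $dh$ vanishes on $E+E^\perp$. Differentiating at $t=0$ we obtain $\nabla\hat\psi\in K$.

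If $K=0$, then $\hat\psi$ is constant. Since $X$ preserves both foliations of the product, it has the form (\ref{c1}).

Let $K\ne0$ and let $G=\nabla d\hat\psi$, regarded as an endomorphism. It is symmetric with values in $K$, so $Ge=0$ for $e\in E$. Equation (\ref{flat}) holds also for $\phi_t^*g$. Differentiating (\ref{curv}) at $t=0$ therefore gives $e\wedge Gb=0$ for all $e\in E$. Since ${\rm rank}\,E\ge2$, we get $G=0$.

The function $\phi_t^*x^i$ has its gradient in $E$ and has zero Hessian for $\phi_t^*g$. Differentiating at $t=0$ and using (\ref{conn}), we find that $X^i=X(x^i)$ satisfies
\[
\nabla X^i\in E,\qquad\nabla dX^i=d\hat\psi\otimes dx^i+dx^i\otimes d\hat\psi .
\]
So $X^i-\hat\psi x^i$ has a covariantly constant gradient in $TQ\oplus K$. It equals $\omega^i{}_jx^j+\lambda^i$, with constants $\omega^i{}_j$ and with $\lambda^i$ as in the statement. Equation (\ref{c2}) now defines a field $L$ tangent to $N$, and direct differentiation gives
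\[
\LL_{X-L}\,g=2\hat\psi\,g_Q+2\omega_{(ij)}dx^idx^j .
\]
The $QQ$, $QN$ and $NN$ components of $\LL_Xg=2\hat\psi g$ say respectively that $\omega_{(ij)}=0$, that $L$ is independent of $x^i$, and that $\LL_Lg_N=2\hat\psi g_N$. This proves (\ref{c2}) and its converse. The converse for (\ref{c1}) is immediate. $\Box$

\medskip
For a $1+(n-1)$ metric, case (a) does not occur. In case (c1) the unit vector $k$ is a KV of $Q$ and
\[
g=\frac{g_Q+g_N}{|g_Q(k,k)|},
\]
so the theorem gives the metric together with its CKVs. It also covers vectors which are absent from Theorem 2.1 of \cite{AT}. There the conformal factor depends on the decomposing coordinate through a solution of $m''+\epsilon pm=0$ with $p\ne0$. But for any $g_N$ the metric $dx^2+dr^2+r^2g_N$ admits the CKV $(x^2-r^2)\partial_x+2xr\partial_r$, with $\psi=2x$. Such special CKVs are known in four dimensions \cite{CT}. Here this one is a KV of the hyperbolic plane $r^{-2}(dx^2+dr^2)$.

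In case (a) with $E=\ell$, a CKV preserves $\ell$ and $\ell^\perp$, and $\psi=\psi(u)$ in the coordinates (\ref{walker}). Using the $uv$ component of the conformal Killing equation we obtain
\begin{equation}
X=\tau(u)\partial_u+Z^\alpha(u,x)\partial_\alpha+[(2\psi-\tau')v+\beta(u,x)]\partial_v .\label{Xa}
\end{equation}
The remaining components are
\begin{align}
\tau\,\partial_u\gamma+\LL_Z\gamma&=2\psi\gamma,\label{front}\\
\tau\,\partial_uA+\LL_ZA+(\tau'-2\psi)A+\gamma(\partial_uZ,\cdot)+d\beta&=0,\\
X(H)+2(\tau'-\psi)H+2A(\partial_uZ)+2(2\psi'-\tau'')v+2\partial_u\beta&=0,
\end{align}
where $\LL_Z$ and $d$ act on the wave fronts, with coordinates $x^\alpha$. No further restriction on $\psi$ holds in general. Indeed, for arbitrary functions $\psi_\alpha(u)$ take $A=0$, $H=-4v\psi_\alpha'x^\alpha$ and $\gamma=\exp(2\psi_\alpha x^\alpha)\sum(dx^\beta)^2$. Then $\partial_\alpha+2\psi_\alpha v\partial_v$ is a CKV with the factor $\psi_\alpha$.

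In case (a) the rank of $E$ can exceed one only if the metric has index at least two. The theorem then says that $\psi$ is constant on the leaves of $E^\perp$; we do not give a normal form for these metrics. In Lorentzian signature there is a simple curvature test for $E=\ell$.

\medskip
\noindent{\bf Corollary 2.2.} {\it Let $g$ be Lorentzian, with a parallel null direction and nowhere vanishing conformal curvature. Wherever case (c) occurs,
\begin{equation}
K=0,\qquad3\le q\le n-2,\qquad W_{abcd}W^{abcd}>0 .\label{test}
\end{equation}
In particular, if $n\le4$, or if $W_{abcd}W^{abcd}\le0$ everywhere, then every CKV has the form (\ref{Xa}) with $\psi=\psi(u)$.}

\medskip
\noindent{\bf Proof}

\noindent In case (c), $Q$ is Lorentzian and $N$ is Riemannian, so $K=0$. The product of a space of constant curvature with a line is conformally flat, so $q\le n-2$. The Weyl tensor of $Q\times N$ is invariant under the reflection of a unit timelike vector $e_0$ of $Q$. Its non-zero orthonormal components thus contain the index $0$ an even number of times, and $W_{abcd}W^{abcd}$ is the sum of their squares. If (\ref{test}) is excluded, case (a) holds with $E=\ell$ on a dense set. The conditions $[X,k]\wedge k=0$ and $d\psi\wedge k^\flat=0$ extend to all points by continuity. $\Box$

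\section{Applications}

We first write down the exceptional spacetimes of Corollary 2.2. Let $Q$ be a Lorentzian space of constant curvature $\kappa$ and dimension $q\ge3$. For $\kappa=0$ it is Minkowski space. For $\kappa\ne0$ we realize it as the quadric $\langle x,x\rangle=1/\kappa$ in a flat space of dimension $q+1$. Let $p(u)$ be a curve of non-zero null vectors of the flat space, and put
\[
F(u,x)=\langle p(u),x\rangle+c(u),
\]
where $c$ is arbitrary if $\kappa=0$ and $c=0$ otherwise. Near a zero of $F$ at which $\partial_uF\ne0$, the equation $F=0$ defines a function $u(x)$ on $Q$. Set $\sigma(x)=(\partial_uF)(u(x),x)$.

\medskip
\noindent{\bf Proposition 3.1.} {\it For any Riemannian metric $g_N$, the metric
\begin{equation}
g=\sigma^{-2}(g_Q+g_N)\label{list}
\end{equation}
has the parallel null direction spanned by $p(u(x))$, and admits CKVs which do not preserve it. Conversely, every Lorentzian metric with a parallel null direction which falls under case (c) is locally of this form.}

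\medskip
\noindent{\bf Proof}

\noindent The vector $k=p(u(x))$ is null and tangent to $Q$. Let $\xi$ be the part of $p'(u(x))$ tangent to $Q$. Differentiating $F=0$ and the definitions of $k$ and $\sigma$, we find, for the product metric $\hat g$,
\[
\hat\nabla u=-k/\sigma,\qquad\hat\nabla_bk=-\hat g(b,k)\,\xi/\sigma,\qquad\hat\nabla\sigma\equiv\xi\pmod k .
\]
Also $k(\sigma)=\langle p,p'\rangle=0$. By (\ref{conn}) with $h=-\log|\sigma|$, the direction of $k$ is parallel for (\ref{list}). The KVs of $Q$ are CKVs of $g$. Those which vanish at a given point preserve no common null direction there, because $q\ge3$.

Conversely, assume case (c). By (\ref{ht}) with $t=0$, the direction $\ell\subset TQ$ is constant along $N$, and $\ell^\perp\cap TQ$ is tangent to a foliation of $Q$ by totally geodesic null hypersurfaces. Take a curve $x(u)$ transverse to the leaves, put $p(u)=k(x(u))$, and, if $\kappa=0$, choose $c(u)$ so that $F(u,x(u))=0$. A totally geodesic hypersurface is determined by one tangent space, so the leaves are given by $F(u,\cdot)=0$. Transversality gives $\sigma\ne0$.

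Now $\ell$ is parallel for both $g$ and $\sigma^{-2}\hat g$. By (\ref{conn}) their ratio has its gradient in $\ell$, so it is a function of $u$. It is removed by multiplying $F$ by a function of $u$. $\Box$

\medskip
As a second application we count the proper CKVs, modulo the KVs and HKVs, when the null vector is covariantly constant. The bound of \cite{KT} concerns four dimensional pp-waves. The following one holds for arbitrary wave fronts and in every dimension.

\medskip
\noindent{\bf Proposition 3.2.} {\it Let $g$ be Lorentzian with a covariantly constant null vector $k$, and let $M'$ be the set where its conformal curvature is non-zero. Each point of a dense open subset of $M'$ has a neighbourhood $U$ such that the CKVs with $\psi$ constant on $U$ have codimension at most
\[
\max(3,\,2n-6)
\]
in $\cc$. If $g$ is analytic and not conformally flat, one can take $U=M$. The bound is attained for every $n\ge3$.}

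\medskip
\noindent{\bf Proof}

\noindent Suppose that $g(X,k)=0$ on a connected open set. Since $k^\flat$ is closed, $\LL_Xk^\flat=0$, and so $[X,k]=-2\psi k$. This is a CKV, so the symmetric product of $d\psi$ and $k^\flat$ is proportional to $g$. It has rank at most two, and hence $d\psi=0$. It is therefore enough to bound the dimension of the space of functions $g(X,k)$, $X\in\cc$.

In case (a), $g(X,k)=\tau(u)$. The fields $\tau\partial_u$ form a finite dimensional Lie algebra on an interval. By Lie's theorem (see \cite{O}), such an algebra has dimension at most three near any point where one of its elements is non-zero. These points, together with the interior of the common zero set, are dense.

In case (c), $n\ge5$ and $q\le n-2$ by (\ref{test}). By (\ref{ht}), $k(f)=0$, so $k$ is a null KV of $Q$. Moreover $g(X,k)=e^{-2f}g_Q(Y,k)$. In the flat model write $k=\Gamma x+k_0$, with $\Gamma$ skew and with $k_0=0$ if $\kappa\ne0$. Since $k$ is null, the image $\Pi$ of $\Gamma$ is totally null. Its dimension is even.

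If $\kappa=0$, this forces $\Gamma=0$. Then $g_Q(Y,k)$ is an affine function whose gradient is orthogonal to $k$. These functions form a space of dimension $q\le n-2\le2n-6$.

If $\kappa\ne0$, the ambient space has index at most two, so $\Pi$ is a plane. As $Q$ has no HKVs, $Y=\omega x$ with $\omega$ skew. The function $g_Q(Y,k)=-\langle x,\omega\Gamma x\rangle$ depends only on the restriction of $\omega$ to $\Pi$. The linear maps from $\Pi$ to the ambient space which are skew on $\Pi$ form a space of dimension $2(q+1)-3$. The inclusion of $\Pi$ is one of them, and it gives the zero function. So the dimension is at most $2q-2\le2n-6$.

The CKVs of an analytic metric are analytic, which gives the statement with $U=M$.

For sharpness take $g=\exp(2e^u)\,g_0$, with $g_0$ as below. The vector $\partial_v$ is covariantly constant for $g$, and $\psi=\psi_0+e^uX(u)$, where $\psi_0$ is the conformal factor for $g_0$. For the CKVs which we use, $\psi_0$ and $X(u)$ are polynomials in the coordinates. Hence $\psi$ is constant on an open set only if $X(u)=0$.

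For $n=4$ take the pp-wave $g_0=2\,du\,dv+x^{-2}du^2+dx^2+dy^2$ of \cite{KT}, and for $n=3$ omit $y$. Neither metric is conformally flat. They admit the CKVs
\[
\tau\partial_u+\tfrac12\tau'(x\partial_x+y\partial_y)-\tfrac14\tau''(x^2+y^2)\partial_v,\qquad\tau=1,\ u,\ u^2 ,
\]
so the codimension is three. For $n\ge5$ take
\[
g_0=2\,du\,dv+\sum_{i=1}^{n-5}dy_i^2+dr^2+r^2(dz_1^2+dz_2^2).
\]
Then $r^{-2}g_0$ is the product of $(n-2)$-dimensional anti-de Sitter space with a flat plane, which is not conformally flat. For the translations, Lorentz rotations, dilation and special conformal vectors which span the KVs of the first factor, $\psi_0=X(r)/r$ is a polynomial. The functions $X(u)$ span
\[
1,\quad u,\quad u^2,\quad y_i,\quad uy_i,\quad r^2+\textstyle\sum y_i^2 ,
\]
and these are $2n-6$ independent functions. $\Box$

\medskip
Finally we use the theorem to exclude proper CKVs for a family which contains the Nariai spacetime and waves propagating on it.

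\medskip
\noindent{\bf Proposition 3.3.} {\it Let $n\ge4$, and let $\gamma$ in (\ref{walker}) be a Riemannian metric of constant curvature $\varepsilon\ne0$ which does not depend on $u$. Then, for arbitrary $H$ and $A$, every CKV is a KV on the set where the Weyl tensor is non-zero.}

\medskip
\noindent{\bf Proof}

\noindent In case (a), equation (\ref{front}) reads $\LL_Z\gamma=2\psi(u)\gamma$. Since $\gamma$ has no HKVs, $\psi=0$. By continuity it remains to rule out case (c), in which $n\ge5$.

Take a null frame $k,l,m_\alpha$ with $l\in TQ$, and order the bivectors as $k\wedge m_\alpha$, $k\wedge l$, $m_\alpha\wedge m_\beta$, $l\wedge m_\alpha$. By (\ref{Rk}) and self-adjointness, $\RR$ is block triangular. Its diagonal blocks are $0$, $\nu$, $\varepsilon\,{\rm Id}$, $0$, for some function $\nu$. So $\WW$ is block triangular too, with the same diagonal blocks as for the product of a surface of curvature $\nu$ with $\gamma$. If $w$ is the entry for $k\wedge l$, the trace conditions give the other eigenvalues as
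\[
-\frac w{n-2}\qquad\text{and}\qquad\frac{2w}{(n-2)(n-3)} .
\]
For $n\ge5$ the eigenvalue $w$ is therefore simple unless $w=0$. But $k\wedge l\in\Lambda^2E$, so by (\ref{weyl}) it has multiplicity at least three. Hence $w=0$ and $\WW$ is nilpotent. Then $W_{abcd}W^{abcd}=0$, which contradicts (\ref{test}). $\Box$

\begin{thebibliography}{99}
\bibitem{AT} P. S. Apostolopoulos and M. Tsamparlis, The computation of the Conformal Killing Vectors of an $1+(n-1)$ decomposable metric, arXiv:gr-qc/0211107.
\bibitem{TNA} M. Tsamparlis, D. Nikolopoulos and P. S. Apostolopoulos, Computation of the conformal algebra of 1+3 decomposable spacetimes, Class. Quantum Grav. {\bf 15} (1998) 2909.
\bibitem{CH} M. S. Capocci and G. S. Hall, Conformal vector fields on decomposable space-times, Gravit. Cosmol. {\bf 3} (1997) 1.
\bibitem{CKT} J. Carot, A. J. Keane and B. O. J. Tupper, Conformally reducible 1+3 spacetimes, Class. Quantum Grav. {\bf 25} (2008) 055002.
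\bibitem{MM} R. Maartens and S. D. Maharaj, Conformal symmetries of pp-waves, Class. Quantum Grav. {\bf 8} (1991) 503.
\bibitem{KT} A. J. Keane and B. O. J. Tupper, Conformal symmetry classes for pp-wave spacetimes, Class. Quantum Grav. {\bf 21} (2004) 2037.
\bibitem{ZCEH} P.-M. Zhang, M. Cariglia, M. Elbistan and P. A. Horv\'athy, Scaling and conformal symmetries for plane gravitational waves, arXiv:1905.08661.
\bibitem{HS} J. Holland and G. Sparling, Sachs equations and plane waves II: Isometries and conformal isometries, arXiv:2405.12748.
\bibitem{MCP} D. McNutt, A. Coley and N. Pelavas, Isometries in higher dimensional CCNV spacetimes, arXiv:1210.7364.
\bibitem{Z} A. Zeghib, Isometry groups and geodesic foliations of Lorentz manifolds, Part II, Geom. Funct. Anal. {\bf 9} (1999) 823.
\bibitem{W} A. G. Walker, Canonical form for a Riemannian space with a parallel field of null planes, Quart. J. Math. Oxford (2) {\bf 1} (1950) 69.
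\bibitem{DO} A. J. Di Scala and C. Olmos, The geometry of homogeneous submanifolds of hyperbolic space, Math. Z. {\bf 237} (2001) 199.
\bibitem{BEG} T. N. Bailey, M. G. Eastwood and A. R. Gover, Thomas's structure bundle for conformal, projective and related structures, Rocky Mountain J. Math. {\bf 24} (1994) 1191.
\bibitem{CT} A. A. Coley and B. O. J. Tupper, Special conformal Killing vector space-times and symmetry inheritance, J. Math. Phys. {\bf 30} (1989) 2616.
\bibitem{O} P. J. Olver, {\it Equivalence, Invariants, and Symmetry}, Cambridge University Press (1995), Chapter 2.
\end{thebibliography}

\end{document}
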